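\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=2pt,topsep=4pt}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\title{Expression categories beyond free operads:\\
a classification without the diagonal axiom or rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janelidze characterized the prefix--suffix matching categories of free
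non-symmetric operads by nine axioms. One of these forces subobjects to form a
tree, and another forbids symmetries. We remove both restrictions and classify
all the resulting categories. They are the matching categories of expressions
modulo three kinds of laws: symmetries of a generator, commutation of two input
places, and associativity of a commutative binary operation. We determine
exactly which systems of laws occur, and show that the system is a complete
invariant. Deleting only the diagonal axiom gives a class of partially
commutative operads, which contains all trace monoids and the associative and
duplicial operads. All these categories have a noetherian form with exact join
decomposition once a strict initial object is adjoined.
\end{abstract}

\section{Introduction}

An \emph{embedding} is a strong monomorphism, and a \emph{subobject} is an
isomorphism class of embeddings into a fixed object. A \emph{point} is a
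morphism from a terminal object $1$, and a \emph{fibre} is a pullback along a
point. A morphism is \emph{constant} if it factors through a point.
Janelidze \cite{J} considers the following axioms.

\begin{enumerate}[label=(A\arabic*)]
\item There is a terminal object.
\item Every morphism is an epimorphism followed by an embedding.
\item Pullbacks of epimorphisms along embeddings exist and are epimorphisms.
\item Pushouts of embeddings along epimorphisms exist and are embeddings, and
these pushout squares are pullbacks.
\item The class of epimorphisms with at most one nonterminal fibre is stable
under pushout along embeddings.
\item For every object $A$ and point $j\colon1\to B$ there is a terminal
filling of $(B,j)$ by $A$. A \emph{filling} is a diagram
$A\xrightarrow{u}C\xrightarrow{d}B$ in which $d$ is epic and $u$ is its fibre
over $j$. A \emph{comparison} $(u',d')\to(u,d)$ is a morphism $h$ with $hu'=u$
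and $dh=d'$.
\item Each object is the codomain of finitely many embeddings and the domain
of finitely many epimorphisms.
\item Every commutative square of embeddings has a diagonal in one direction
or the other. That is, two subobjects with a common subobject are nested.
\item An epimorphism whose fibres are all terminal is an identity.
\end{enumerate}

\paragraph{Previous results.}
The main theorem of \cite[\S1.10]{J} says that a small category satisfies
(A1)--(A9) if and only if it is isomorphic to the expression tree category of a
free non-symmetric operad. Its objects are labelled trees, and a morphism
matches a pruning of one tree with a subtree of another. The pointed examples
come from free monoids \cite[\S2.3]{J}. Two versions up to equivalence are also
proved there. Both keep (A8). In one, all automorphism groups are trivial
\cite[\S4.1]{J}. In the other, the automorphism group of each generator is the
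full symmetric group on its inputs \cite[\S4.4]{J}. After a strict initial
object is adjoined, these tree categories have a noetherian form with exact
join decomposition \cite[\S\S3.3, 4.4]{J}. Categories satisfying (A1)--(A6) but
not (A8) are exhibited in \cite[\S4.5]{J}. To our knowledge, no classification
without (A8) was known.

\paragraph{New results.}
We delete (A8) and place no condition on automorphisms.

\begin{definition}
A \emph{substitution category} is an essentially small category satisfying
(A1)--(A6) and the following weakenings of (A7) and (A9).
\begin{description}
\item[\textnormal{(Fin)}] Each object has finitely many subobjects.
\item[\textnormal{(Det)}] An epimorphism whose fibres are all terminal is invertible.
\end{description}
\end{definition}

\begin{definition}
A \emph{commutation signature} $\Sigma$ consists of disjoint sets $L$ of
\emph{ordinary labels} and $K$ of \emph{AC labels}, a group $G_a$ acting on a
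finite set $P_a$ of \emph{ports} for each $a\in L$, and a symmetric
\emph{adjacency} relation $\sim$ on $\coprod_aP_a$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item a port of $a$ that is adjacent to some port is fixed by $G_a$;
\item if $p\ne p'$ are ports of the same label, $p\sim q$ and $p'\sim q'$,
then $q\ne q'$ and $q\sim q'$.
\end{enumerate}
Loops $p\sim p$, empty sets $P_a$, infinite groups and unfaithful actions are
allowed. We call $\Sigma$ \emph{rigid} if $K=\varnothing$, all $G_a$ are
trivial, and there are no loops.
\end{definition}

An AC label stands for an associative and commutative binary operation.
An adjacency between $p\in P_a$ and $q\in P_b$ stands for the law
\[
a(x_1,\dots,b(y_1,\dots,t,\dots,y_n),\dots,x_m)
=b(y_1,\dots,a(x_1,\dots,t,\dots,x_m),\dots,y_n),
\]
where the displayed places of $a$ and $b$ are $p$ and $q$. In
Section~\ref{s:model} we construct the prefix--suffix matching category
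$\M_\Sigma$ of expressions modulo these laws.

\begin{mainthm}\label{A}
A category is a substitution category if and only if it is equivalent to
$\M_\Sigma$ for a commutation signature $\Sigma$. This signature is unique up
to isomorphism. Axiom \textup{(A8)} holds if and only if $K$ and $\sim$ are
empty.
\end{mainthm}

\begin{mainthm}\label{B}
A small category satisfies \textup{(A1)--(A7)} and \textup{(A9)} if and only if
it is isomorphic to a skeleton of $\M_\Sigma$ for a rigid $\Sigma$. The clause
on epimorphisms in \textup{(A7)} is redundant. The pointed categories among
these are exactly the matching categories of trace monoids.
\end{mainthm}

\begin{mainthm}\label{C}
Let $\C$ satisfy \textup{(A1)--(A5)}, \textup{(Fin)} and \textup{(Det)}, and
suppose that every morphism $X\to1$ is epic. Then $\C$ with a strict initial
object adjoined has a noetherian form with exact join decomposition. This
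applies to every substitution category.
\end{mainthm}

The three representation theorems of \cite{J} are the cases in which $K$ and
$\sim$ are empty and the groups $G_a$ are either all trivial or all equal to
$\operatorname{Sym}(P_a)$. Here are some further cases, all with trivial groups
$G_a$. The first three are rigid, so they satisfy all the original axioms
other than (A8).

\begin{center}\small
\begin{tabular}{p{.45\textwidth}p{.47\textwidth}}
Signature & Structure\\ \hline
unary labels, any loopless graph $\sim$ & trace (free partially commutative) monoids \cite{CF}\\
one binary label, $1\sim2$ & the associative operad\\
binary labels $a,b$ with $a_1\sim a_2$, $b_1\sim b_2$, $a_1\sim b_2$ & the duplicial operad \cite{Lo}\\
one binary label, $1\sim1$ & the operad NAP, $(xy)z=(xz)y$ \cite{Li}\\
one unary label with a loop & finite sets and partial injections\\
one AC label & nonempty finite sets and all functions
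\end{tabular}
\end{center}

The prime, linear and complete nodes of modular decomposition \cite{G,MR}
correspond to labels without adjacencies, associative labels and AC labels.
Unlike that theory, we are not given underlying sets. They have to be
constructed from the category, and the points do not suffice for this.

The proofs do not use the representation theorems of \cite{J}.
Section~\ref{s:calc} develops a calculus of subobjects without (A8).
Section~\ref{s:sig} extracts the signature, and Section~\ref{s:model} realizes
every signature. Sections \ref{s:equiv}, \ref{s:rigid} and \ref{s:form} prove
Theorems \ref{A}, \ref{B} and \ref{C}.

\section{Subobjects and quotients}\label{s:calc}

In this section $\C$ satisfies the hypotheses of Theorem~\ref{C}. A
substitution category does: in a filling of $(1,\id)$ by $X$ the map $u$ is
invertible, so $X\to1$ is epic.

We use the standard properties of embeddings. They are closed under
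composition and pullback and include the split monomorphisms. If $gf$ is an
embedding then so is $f$, and an epic embedding is invertible. In particular,
points are subobjects, and $1$ has no proper subobject or quotient. We write
$fA$ for the image of a subobject $A$ under $f$.

For $A\subseteq X$, let $\pi_A\colon X\to X/A$ be the pushout of $A\to1$, and
let $*$ be the resulting \emph{base point} of $X/A$. The map $\pi_A$ is
universal among morphisms constant on $A$. Its fibre over $*$ is $A$ by (A4).
Its other fibres are points: this follows from (A5) if $A$ is not a point, and
otherwise $\pi_A$ is invertible.

Let $f\colon X\to Y$ and $B\subseteq Y$. If some composite
$W\to X\to Y$ factors through $B$, then the pullback $f^{-1}B$ exists. Indeed,
factor $\pi_Bf=me$ by (A2). Lifting the epimorphism $W\to1$ against $m$ gives a
point $k$ with $mk=*$, and the fibre of $e$ over $k$ is the required pullback.
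If there is no such composite, we write $f^{-1}B=0$. This also defines
intersections. The symbol $0$ is not counted as a subobject or as a fibre.

A morphism has the same fibres as its epic part. If $e$ is epic, then
$e(e^{-1}B)=B$ by (A3). Consequently,
\begin{equation}\label{e:fib}
\text{the fibres of $g$ are the images under $e$ of the fibres of $ge$.}
\end{equation}

An \emph{atom} is a subobject that is minimal among those that are not points.
By (Fin), every subobject other than a point contains an atom. Distinct atoms
intersect in a point or in $0$. An object is \emph{simple} if it is its own
atom.

\begin{lemma}\label{l:iso}
Let $A,B\subseteq X$.
\begin{enumerate}
\item A morphism is an embedding if and only if its fibres are points, if and
only if it is constant on no atom.
\item The map $\pi_A$ induces $B/(A\cap B)\cong\pi_AB$, where $B/0=B$. In
particular, if $z$ is an atom and $z\not\subseteq B$, then $\pi_z|_B$ is an
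embedding.
\item If $A\subseteq B$ or $A\cap B=0$, then $\pi_A^{-1}\pi_AB=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equivalence is (Det) applied to the epic part. For the second, a
fibre that is not a point contains an atom, and conversely.

(b) The fibres of $\pi_A|_B$ are $A\cap B$, if nonzero, and points. By
\eqref{e:fib}, the induced map $B/(A\cap B)\to X/A$ has only points as fibres.
Apply (a).

(c) If $A\subseteq B$, then $\pi_B$ factors through $\pi_A$. Its fibre $B$ is
therefore $\pi_A^{-1}C$ for some $C$, and $C=\pi_AB$. If $A\cap B=0$, then
$*\notin\pi_AB$, so $B'=\pi_A^{-1}\pi_AB$ is also disjoint from $A$. By (b),
both $B$ and $B'\supseteq B$ map isomorphically onto $\pi_AB$. Hence $B=B'$.
\end{proof}

A \emph{contraction} is a map $\pi_z$, for an atom $z$, followed by an
isomorphism. A \emph{flag} of $X$ is a sequence of contractions leading from
$X$ to a terminal object. If $z\ne z'$ are atoms, then $\pi_zz'$ and
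$\pi_{z'}z$ are atoms, and
\begin{equation}\label{e:diamond}
(X/z)/\pi_zz'\;\cong\;(X/z')/\pi_{z'}z\qquad\text{under }X,
\end{equation}
since both sides are universal for morphisms constant on $z$ and on $z'$.
A \emph{partition} of $X$ is a set of pairwise disjoint subobjects, called
blocks, such that every point of $X$ lies in a block.

\begin{lemma}\label{l:length}
\begin{enumerate}
\item Every noninvertible epimorphism is a composite of contractions.
\item All flags of $X$ have the same length $\lambda(X)$, and
$\lambda(X)=\lambda(A)+\lambda(X/A)$ for $A\subseteq X$.
\item A morphism that is constant on each fibre of an epimorphism $e$ factors
through $e$.
\item Every partition is the set of fibres of an epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu(X)$ count the subobjects of $X$ that are not points. If $A$ is one of
them, then $\nu(X/A)<\nu(X)$, because $\pi_A^{-1}$ injects the subobjects
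counted by $\nu(X/A)$ into those counted by $\nu(X)$ and misses $A$. We use
induction on $\nu(X)$ throughout.

A noninvertible epimorphism $e$ out of $X$ is constant on some atom $z$, so
$e=e'\pi_z$ with $e'$ epic. This gives (a). If $f$ is constant on the fibres
of $e$, then also $f=f'\pi_z$, and $f'$ is constant on the fibres of $e'$ by
\eqref{e:fib}. This gives (c).

The first assertion of (b) follows from \eqref{e:diamond}, as in the
Jordan--H\"older theorem. The second is trivial if $A$ is a point. Otherwise
take an atom $z\subseteq A$ and apply induction to $A/z\subseteq X/z$, whose
quotient is $X/A$.

For (d), use the identity if all blocks are points. Otherwise let $A$ be a
block that is not a point. By Lemma~\ref{l:iso}(c), the images of the blocks
form a partition of $X/A$ whose inverse image is the given partition. Apply
induction.
\end{proof}

Thus proper subobjects have smaller length, and the simple objects are those
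of length one. An \emph{extension} of $(B,j)$ by $A$ is a filling $(u,d)$ in
which all fibres of $d$ over points other than $j$ are points. Equivalently,
$d$ is $\pi_A$ followed by an isomorphism taking $*$ to $j$.

\begin{lemma}\label{l:ext}
Assume also \textup{(A6)}.
\begin{enumerate}
\item An extension of $(B,j)$ by $A$ exists. Between any two there is exactly
one comparison, and it is invertible.
\item Let $A\xrightarrow{u}X\xrightarrow{d}B$ and
$A\xrightarrow{u'}X'\xrightarrow{d'}B'$ be extensions at $j$ and $j'$. The
equation $d'f=\bar fd$ defines a bijection between embeddings $f\colon X\to X'$
with $fu=u'$ and embeddings $\bar f\colon B\to B'$ with $\bar fj=j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A\to C\to B$ be the terminal filling, and let $D$ be a fibre over a
point other than $j$. By Lemma~\ref{l:iso}(b) and \eqref{e:fib},
$A\to C/D\to B$ is a filling. As in \cite[\S1.9]{J}, terminality gives the
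epimorphism $\pi_D$ a left inverse. So $D$ is a point, and $C$ is an extension.

Let $h\colon X\to C$ be the unique comparison from another extension. An atom
on which $h$ is constant lies in a fibre of $X\to B$, hence in $A$. But $h$ is
an embedding on $A$. So there is no such atom, and $h$ is an embedding. Its
image contains $A$ and maps onto $B$, so it equals $C$ by
Lemma~\ref{l:iso}(c). Hence every extension is terminal.

(b) Given $f$, the map $\bar f$ exists uniquely, and it is an embedding by
Lemma~\ref{l:iso}(b). Given $\bar f$, the pullback of $d'$ along $\bar f$ is an
extension of $(B,j)$ by $A$. The possible maps $f$ correspond to comparisons
from $X$ to this pullback. Apply (a).
\end{proof}

\section{The signature of a substitution category}\label{s:sig}

Let $\C$ be a substitution category. The first lemma uses perspectivities, as
in projective geometry.

\begin{lemma}\label{l:three}
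Suppose that an object $W$ of length two has at least three atoms. Then its
atoms are all isomorphic to a simple object $c$ with exactly two points, and
the action on points gives an isomorphism $\Aut(c)\cong S_2$.
\end{lemma}

\begin{proof}
For distinct atoms $u,v$, the map $\pi_u|_v\colon v\to W/u$ is an embedding
between simple objects, hence an isomorphism. So $u\cap v$ is a point, and
every point of $W$ lies in $u$ or in $v$. If $w$ is a third atom, then
$u\cong W/w\cong v$, and the only points of $w$ are $u\cap w$ and $v\cap w$.
Thus all atoms are isomorphic to one object $c$, which has one or two points.

\emph{Suppose that $c$ has two points.} Name the points of $u,v,w$ as
$\{1,2\}$, $\{2,3\}$, $\{3,1\}$. The composite of isomorphisms
\[
u\cong W/w\cong v\cong W/u\cong w\cong W/v\cong u
\]
acts on points by $1\mapsto3\mapsto3\mapsto2$ and
$2\mapsto2\mapsto1\mapsto1$. So $\Aut(c)\to S_2$ is onto.

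Let $g\in\Aut(u)$ fix both points. By Lemma~\ref{l:ext}(a), it extends to an
automorphism $\tilde g$ of $W$ with $\pi_u\tilde g=\pi_u$. This fixes $1,2,3$.
It therefore preserves $v$ and $w$, since distinct atoms share only one point.
It is the identity on $v\cong W/u$, hence on $W/w\cong v$, hence on
$u\cong W/w$. So $g=\id$.

\emph{Suppose that $c$ has one point.} Then $W$ has one point, and every
extension of $c$ by $c$ is isomorphic to $W$. Let $X$ be an extension of $W$ by
$c$, with distinguished atom $z$. The inverse images of three atoms of $W$ are
subobjects $W_1,W_2,W_3$ of $X$. Each is isomorphic to $W$, and any two
intersect in $z$. Choose distinct atoms $y,y'\ne z$ of $W_3$.

By Lemma~\ref{l:iso}(b) and a count of lengths, $\pi_y$ maps both $W_1$ and
$W_2$ isomorphically onto $X/y$. Let $\theta_y\colon W_1\to W_2$ be the
resulting isomorphism. It is the identity on $z$. It also commutes with the
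maps to $X/W_3$, since $\pi_{W_3}$ factors through $\pi_y$. For $i=1,2$, the
diagram $z\to W_i\to X/W_3$ is an extension, again by Lemma~\ref{l:iso}(b).
Lemma~\ref{l:ext}(a) now gives $\theta_y=\theta_{y'}$.

Take an atom $v\ne z$ of $W_1$ and put $v'=\theta_yv$. Then $v'\neq v$, because
$W_1\cap W_2=z$. The subobjects $\pi_y^{-1}\pi_yv$ and
$\pi_{y'}^{-1}\pi_{y'}v$ have length two, and both contain $v$ and $v'$. Their
intersection therefore has length two, so they coincide. This common subobject
contains $y$ and $y'$, so for the same reason it equals $W_3$. Hence
$v\subseteq W_1\cap W_3=z$, a contradiction.
\end{proof}

Choose one simple object from each isomorphism class. Let $K$ consist of those
that occur as $c$ in Lemma~\ref{l:three}, and let $L$ consist of the others.
For $a\in L\cup K$, put $G_a=\Aut(a)$ and $P_a=\C(1,a)$. For $p\in P_a$ and
$q\in P_b$, write $p\sim q$ if there are embeddings $u\colon a\to X$ and
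$v\colon b\to X$ with distinct images and $up=vq$. This relation is symmetric.

\begin{proposition}\label{p:sig}
\begin{enumerate}
\item Let $a\xrightarrow{u}W\xrightarrow{d}b$ be an extension at $q\in P_b$,
and let $p\in P_a$. Then $p\sim q$ if and only if $d$ has a section $s$ with
$sq=up$.
\item A point of $c\in K$ is adjacent to both points of $c$ and to nothing else.
\item On the ports of $L$, the relation $\sim$ satisfies \textup{(C1)} and
\textup{(C2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A section is an embedding whose image differs from that of $u$, which
gives one direction. Conversely, let $u',v'$ witness $p\sim q$, and let
$\pi=\pi_{u'a}$. Then $\pi v'$ is an embedding taking $q$ to $*$. The pullback
of $\pi$ along $\pi v'$ is an extension of $(b,q)$ by $a$, and $v'$ induces a
section of the required kind. Transfer it to $W$ by Lemma~\ref{l:ext}(a).

We record two facts. First, $p\sim q$ implies $gp\sim q$ for all $g\in G_a$:
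replace $u$ by $ug^{-1}$. Second,
\begin{equation}\label{e:two}
\text{if distinct $p,p'\in P_a$ are adjacent to $q\in P_b$, then $a=b\in K$.}
\end{equation}
Indeed, the images of the two sections given by (a) meet $ua$ in the distinct
points $up$ and $up'$. So $W$ has three atoms.

These facts give (C1) and the inequality in (C2). They also give (b), since
$G_c$ is transitive on $P_c$, and the intersecting atoms in
Lemma~\ref{l:three} supply an adjacency within $P_c$.

It remains to prove $q\sim q'$ when $p\ne p'$ lie in $P_a$, $p\sim q\in P_b$
and $p'\sim q'\in P_{b'}$. Take an extension $b\xrightarrow{v}W\to a$ at $p$,
with a section $s$ satisfying $sp=vq$. Then take an extension
$b'\xrightarrow{v'}X\xrightarrow{e}W$ at $sp'$. This point is not in $vb$, so
$v=e\tilde v$ for an embedding $\tilde v\colon b\to X$.

The subobject $S=e^{-1}(sa)$ is an extension of $(a,p')$ by $b'$. By (a),
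there is an embedding $t\colon a\to S\subseteq X$ with $et=s$ and $tp'=v'q'$.
Also $tp=\tilde vq$, since both lie over $sp\ne sp'$. The distinct atoms $ta$
and $v'b'$ lie in $S$, whereas $\tilde vb$ does not.

Put $\pi=\pi_{ta}$. Then $\pi\tilde v$ and $\pi v'$ are embeddings. Their
images are distinct because $S=\pi^{-1}\pi S$. Finally
$\pi\tilde vq=*=\pi v'q'$, so $q\sim q'$.
\end{proof}

We have obtained a commutation signature $\Sigma(\C)$. By its definition,
equivalent categories have isomorphic signatures.

\section{The category of a signature}\label{s:model}

Fix a commutation signature $\Sigma$.

\paragraph{Node sets.}
Let $\N$ be the following category. An object is a finite set of \emph{nodes},
each of which is either a leaf or a vertex with a label in $L$. A morphism $f$
is a function that sends leaves to leaves, and sends each vertex $x$ either to
a leaf or to a vertex with the same label $a$. In the latter case $f$ also
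specifies an element $f_x\in G_a$. Composition multiplies these elements.
Surjective morphisms are epic, and isomorphisms onto subsets are monic.

\paragraph{Trees.}
A \emph{tree} is a finite term, with no repeated node, of one of these forms:
\begin{itemize}
\item a leaf $\ell$;
\item $x(T_p)_{p\in P_a}$, where $x$ is a vertex labelled $a\in L$ and the
$T_p$ are trees;
\item $c\{T,T'\}$, where $c\in K$ and $\{T,T'\}$ is an unordered pair of trees.
\end{itemize}
The root in the last case is an \emph{anonymous} vertex and is not a node. The
nodes of $T$ form a nonempty object $|T|$ of $\N$. By a subtree we always mean
an entire subterm. Two subtrees are nested or have disjoint node sets, and a
proper subtree has fewer nodes.

An isomorphism $f\colon|T|\to N$ in $\N$ \emph{transports} $T$ to a tree on $N$:
the child at port $p$ of $x$ goes to port $f_xp$ of $fx$. A \emph{tree pruning}
replaces some disjoint subtrees by leaves, and sends all nodes of each such
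subtree to the corresponding leaf. A \emph{tree inclusion} is the inclusion of
a subtree. We regard both as morphisms of $\N$, and allow both to be composed
with transports.

\paragraph{Rotations.}
A \emph{frame} $\xi$ is a vertex with trees attached at all its inputs but
one. We write $\xi V$ for the result of attaching $V$ at the vacant input. The
\emph{type} of an input is its port, or the label $c$ if the vertex is
anonymous. The type of a frame is that of its vacant input. Extend $\sim$ by
declaring each $c\in K$ adjacent to itself only. A \emph{rotation} replaces a
subtree
\[
\xi\eta V\quad\text{by}\quad\eta\xi V,
\qquad\text{where $\xi$ and $\eta$ have adjacent types.}
\]
Let $\equiv$ be the equivalence relation generated by rotations. It preserves
node sets. It is compatible with grafting a tree onto a leaf of another, in
both arguments, and by (C1) it is compatible with transport.

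\begin{definition}
The objects of $\M_\Sigma$ are the $\equiv$-classes of trees. A morphism
$|X|\to|Y|$ of $\N$ is a \emph{pruning}, or an \emph{inclusion}, if it is a
tree pruning, or a tree inclusion, for some representatives of $X$ and $Y$.
The morphisms of $\M_\Sigma$ are the morphisms of $\N$ that are a pruning
followed by an inclusion.
\end{definition}

By compatibility with grafting, a pruning can be realized with any prescribed
representative of its codomain, and an inclusion with any prescribed
representative of its domain. Hence prunings compose, and so do inclusions.
But an inclusion into $X$ and a pruning of $X$ need not be realized on the same
representative. We need a cancellation lemma to compose them.

Let $z=x(\ell_1,\dots,\ell_n)$ be a \emph{corolla}, that is, a tree with one
vertex, which may be anonymous. Let $p_1,\dots,p_n$ be its input types. We call
$z$ a \emph{bud} of $T$ if $T$ has a subtree
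\begin{equation}\label{e:bud}
Z=x(w_1\ell_1,\dots,w_n\ell_n),
\end{equation}
where each $w_i$ is a possibly empty word in frames of types adjacent to $p_i$.
Then $Z$ is the smallest subtree containing $|z|$.

Rotating $x$ down past each word in turn shows that $T\equiv T^z$, where $T^z$
has $w_1\cdots w_nz$ in place of $Z$. Let $T/z$ be the result of pruning $z$ in
$T^z$ to a new leaf $*$. Frames from different words $w_i$ have adjacent types,
by (C2) or because all have type $c$. So the class of $T/z$ does not depend on
the order of the words.

\begin{lemma}[Cancellation]\label{l:cancel}
If $T\equiv T'$ and $z$ is a bud of $T$, then $z$ is a bud of $T'$ and
$T/z\equiv T'/z$.
\end{lemma}

\begin{proof}
We may assume that $T'$ is obtained by one rotation $\xi\eta V\to\eta\xi V$,
where $\xi,\eta$ have types $s\sim t$. First let $x$ have an ordinary label.
There are four cases.

\emph{Neither rotated vertex is in $Z$.} Then $Z$ is unchanged, and the same
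rotation takes $T/z$ to $T'/z$.

\emph{The rotation is inside some $w_i\ell_i$.} Consider the sequence of input
types on the path down to $\ell_i$. It is unchanged if $\ell_i$ is outside
$\xi\eta V$. If $\ell_i$ is in $V$, two entries are exchanged. If $\ell_i$ is
in a tree attached to $\eta$, the entry $s$ is deleted. If $\ell_i$ is in the
tree attached to $\xi$ at a port $s'\ne s$, the entry $t$ is inserted. In that
case $s\sim t$ and $s'\sim p_i$, so $t\sim p_i$ by (C2). Thus the new subtree
is always $w_i'\ell_i$, with all types in $w_i'$ adjacent to $p_i$. Grafting at
$\ell_i$ gives $w_iU\equiv w'_iU$ for every $U$, and so $T/z\equiv T'/z$.

\emph{The vertex of $\xi$ is $x$.} Say $s=p_1$. The vertex of $\eta$ is then
the first vertex of $w_1$. By (C2), at most one of its ports is adjacent to
$p_1$, so $w_1=\eta w_1'$. The rotation turns $Z$ into
$\eta\,x(w_1'\ell_1,w_2\ell_2,\dots)$. So $z$ remains a bud, and $T'/z=T/z$.

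\emph{The vertex of $\eta$ is $x$.} Say $t=p_1$. The rotation turns $\xi Z$
into $x(\xi w_1\ell_1,w_2\ell_2,\dots)$, and $s\sim p_1$. Again $z$ remains a
bud, and $T'/z=T/z$.

Now let $x$ be anonymous, with label $c$. Let $H$ be the maximal connected set
of $c$-vertices containing $x$. The subtree at the top of $H$ is a bracketed
$c$-product of factors $\ell_1,\ell_2,U_1,\dots,U_k$. Whatever the bracketing,
$z$ is a bud, and passing to $T/z$ gives a $c$-product of $*,U_1,\dots,U_k$.
All such products are equivalent, since rotation of $c$-frames is the
associative law for a commutative operation. By maximality of $H$, the given
rotation involves either two vertices of $H$ or none. So it rebrackets the
product, or acts inside some $U_i$, or leaves the product intact. The
conclusion holds in each case.
\end{proof}

So buds $z$ of an object $X$, and the prunings $\pi_z\colon X\to X/z$, are well
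defined. Every pruning is a composite of these and a transport. Suppose that
$A\to X$ is an inclusion, and identify $|A|$ with a subset of $|X|$. Since
\eqref{e:bud} involves only the smallest subtree containing $|z|$,
\begin{equation}\label{e:sub}
\begin{gathered}
\text{the buds of $A$ are the buds $z$ of $X$ with $|z|\subseteq|A|$,}\\
\text{and for these, $A/z\to X/z$ is an inclusion.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item $\M_\Sigma$ is a category.
\item Let $d\colon X\to Y$ be a pruning. If $f\colon X\to W$ sends
$d^{-1}(\ell)$ to a single leaf for each leaf $\ell$ of $Y$, then $f$ factors
through $d$.
\item Let $m\colon A\to X$ be an inclusion. If $f\colon B\to X$ takes its
values in $m|A|$, then $f$ factors through $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that an inclusion $A\to X$ followed by some $\pi_z$ is
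a morphism. Realize $A$ as a subtree $U$ of a representative $T$, and take $Z$
as in \eqref{e:bud}. If $Z\subseteq U$, use \eqref{e:sub}. If $Z$ and $U$ are
disjoint, then $U$ is a subtree of $T/z$. Otherwise $U$ is a subtree of some
$w_i\ell_i$. Form $T/z$ with the word $w_i$ last. Then $\pi_z$ transports
$w_i\ell_i$ onto the subtree $w_i{*}$, so its restriction to $U$ is an
inclusion.

(b) By induction we may take $d=\pi_z$. We may also take $f$ to be a pruning,
realized on a tree $T$. One of its pruned subtrees contains $|z|$, and hence
contains $Z$. So $f$ is also realized on $T^z$, where it factors through the
tree pruning $T^z\to T/z$.

(c) We may take $f$ to be an inclusion, with
$|B|\subseteq|A|\subseteq|X|$. We show that $B\to A$ is an inclusion, by
induction on the number of vertices of $B$. This is clear for a leaf. Otherwise
take a bud $z$ of $B$. By \eqref{e:sub}, it is a bud of $X$ and of $A$, and
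both $B/z$ and $A/z$ are included in $X/z$. By induction, $B/z\to A/z$ is an
inclusion. Realize it on trees and graft $z$ back at $*$.
\end{proof}

\begin{proposition}\label{p:model}
$\M_\Sigma$ is a substitution category. Its epimorphisms, embeddings, points
and atoms are the prunings, inclusions, leaves and buds. A subobject is
determined by its node set. Moreover $\Sigma(\M_\Sigma)\cong\Sigma$.
\end{proposition}

\begin{proof}
A single leaf is terminal, and points are leaves. Prunings are epic and
inclusions are monic, since they are so in $\N$. The inclusion of a proper
subtree is not epic: the pruning of that subtree and the corresponding constant
map agree on it, but differ on the remaining nodes. So the epimorphisms are
the prunings. By Lemma~\ref{l:lift}(c), inclusions have the lifting property
against prunings, so they are embeddings. Conversely, the pruning part of an
embedding is invertible, and hence is a transport. This proves (A1) and (A2).
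Lemma~\ref{l:lift}(c) also shows that subobjects are determined by their node
sets, which gives (Fin).

For (A3), realize the given inclusion $B\to Y$, and then realize the pruning
$d\colon X\to Y$ on the same representative of $Y$. The set $d^{-1}|B|$ is the
node set of a subtree, which $d$ prunes onto $B$. This is the pullback, by
Lemma~\ref{l:lift}(c). In particular, the nonterminal fibres of a pruning are
the nontrivial pruned subtrees. This gives (Det).

For (A4), realize the given pruning $A\to B$, and then realize the inclusion
$A\to X$ on the same representative of $A$. Perform the pruning inside $X$.
The resulting square is a pullback by the previous paragraph, and a pushout by
Lemma~\ref{l:lift}(b). The two prunings have the same nonterminal fibres, which
gives (A5).

For (A6), graft $A$ onto the leaf $j$ of $B$ to obtain a filling
$A\xrightarrow{u}C\xrightarrow{d}B$. Given another filling $(u',d')$, realize
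$d'$ on trees and prune all its fibres except the one over $j$. This gives a
comparison $h$. It is unique already in $\N$. Indeed, $hu'=u$ determines it on
$u'|A|$, and $dh=d'$ determines it elsewhere, because $d$ is an isomorphism
over $|B|\setminus\{j\}$.

Every tree other than a leaf has a corolla as a subtree, and corollas admit no
rotations. So the simple objects are the corollas, and by
Lemma~\ref{l:cancel} the atoms are the buds. A corolla labelled $a\in L$ has
automorphism group $G_a$, acting on its points as on $P_a$.

If $p\sim q$, take frames $\xi,\eta$ of these types with only leaves attached.
Then $\xi\eta\ell$ has the distinct buds $\xi\ell$ and $\eta\ell$, which share
$\ell$. Conversely, let distinct buds $z,z'$ of a tree share a leaf $\ell$, at
inputs of types $p,q$. Their subtrees $Z,Z'$ are nested, say $Z'\subseteq Z$.
If $Z'=Z$, its root is anonymous, since by (C2) an ordinary vertex belongs to
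at most one bud. Then $p=q\in K$. If $Z'\ne Z$, the root of $Z'$ gives a frame
of type $q$ in the word of \eqref{e:bud} leading to $\ell$. In both cases
$p\sim q$.

Finally, $c\{\ell_1,c\{\ell_2,\ell_3\}\}$ has length two and three buds. An
ordinary label cannot occur in Lemma~\ref{l:three}, since that would violate
(C1). So the whole signature is recovered.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:equiv}

Let $\C$ be a substitution category, and put $\Sigma=\Sigma(\C)$. We construct
an equivalence $F\colon\C\to\M_\Sigma$.

\subsection{The nodes of an object}

Call an object $S$ \emph{local} if there is an epimorphism $t\colon S\to a$,
with $a\in L\cup K$, that is constant on every proper subobject of $S$. We call
$a$ the \emph{top} of $S$. Local subobjects will play the part that
join-irreducible elements play in a distributive lattice.

Let $e\colon S\to R$ be epic, with $S$ local and $R$ nonterminal. The fibres of
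$e$ are proper, so $t=t'e$ by Lemma~\ref{l:length}(c). Proper subobjects of $R$
have proper inverse images, so $t'$ exhibits $R$ as local with top $a$. If $R$
is simple, then $t'$ is invertible. Hence the top is unique, and $t$ is unique
up to a unique element of $G_a$.

Define $|X|\in\N$ as follows. Its leaves are the points of $X$. Its vertices
are the local subobjects $S\subseteq X$ with top in $L$, labelled by their
tops. For each of these, fix a representative and a map $t_S$ as above. For
$f\colon X\to Y$, let $|f|$ send a node $S$ to $fS$. If $fS$ is not a point,
define $|f|_S\in G_a$ by
\[
t_{fS}\circ f|_S=|f|_S\circ t_S .
\]
By the previous paragraph, this is a functor $\C\to\N$. For $A\subseteq X$, it
identifies $|A|$ with the set of nodes of $X$ contained in $A$.

\begin{lemma}\label{l:nodes}
Let $\pi\colon X\to Y$ be a contraction of an atom $z$. Then $|\pi|$ sends
$|z|$ to $*$, and maps $|X|\setminus|z|$ isomorphically onto
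$|Y|\setminus\{*\}$.
\end{lemma}

\begin{proof}
The fibres of $\pi$ are $z$ and points. This proves the assertion for leaves,
and shows that vertices other than $z$ go to vertices. We must show that each
vertex $R$ of $|Y|$ is the image of exactly one local subobject. If
$*\notin R$, this holds because $\pi^{-1}R\to R$ is invertible. If $*\in R$, we
may replace $\pi$ by $\pi^{-1}R\to R$, and so assume that $R=Y$.

Call a proper subobject $S\subseteq X$ with $\pi S=Y$ a \emph{complement}. By
Lemma~\ref{l:iso}, a complement does not contain $z$, and maps isomorphically
onto $Y$. So it is local. If there is no complement, then $t_R\pi$ is constant
on all proper subobjects, so $X$ is local and we are done. If there is a
complement, then $t_R\pi$ is not constant on it, so $X$ is not local. It
remains to exclude two distinct complements $S,S'$.

Both have length $\lambda(X)-1$, so $X/S$ is simple. The subobject $S'$ is not
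a point and is not contained in $S$. So it lies in no fibre of $\pi_S$, and
hence maps onto $X/S$. Thus $D=S\cap S'$ is nonzero and $S'/D$ is simple.
Likewise $S/D$ is simple. Now $X/D$ has length two, and the images of $S$, $S'$
and $z$ are atoms of it. They are distinct by Lemma~\ref{l:iso}(c). Therefore
the top $S'/D$ of $S'\cong R$ is isomorphic to a member of $K$. This
contradicts the assumption that $R$ is a vertex.
\end{proof}

\subsection{The functor}

Each atom $z$ of $X$ determines a corolla on $|z|$. If its top is in $L$, the
vertex is $z$ and the leaf at port $p$ is $t_z^{-1}p$. If its top is in $K$, we
take the anonymous corolla with that label on the two points of $z$.

To a flag of $X$ we assign a tree on $|X|$, recursively. A terminal object
gives a leaf. If the flag starts by contracting $z$, take the tree of the
remaining flag, rename its nodes other than $*$ by transport along the
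isomorphism of Lemma~\ref{l:nodes}, and graft the corolla of $z$ at $*$.

\begin{lemma}
All flags of $X$ give equivalent trees.
\end{lemma}

\begin{proof}
Use induction on $\lambda(X)$. The construction commutes with isomorphisms. So
by induction, the class of the tree depends only on the first atom contracted.
For distinct first atoms $z,z'$, we may therefore assume that the two flags
pass through \eqref{e:diamond} and agree afterwards. Both trees then arise by
grafting onto the same tree of that common quotient.

If $z\cap z'=0$, both arise by grafting the same two corollas at two distinct
leaves, so they are equal. If $z\cap z'$ is a point $\ell$, write the corollas
as $\zeta\ell$ and $\zeta'\ell$. The two trees arise by grafting
$\zeta'\zeta\ell$ and $\zeta\zeta'\ell$ at the same leaf. The types of $\zeta$
and $\zeta'$ are adjacent, by the definition of $\sim$ and
Proposition~\ref{p:sig}(b). So the trees differ by a rotation.
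\end{proof}

Let $FX$ be this class of trees, and put $Ff=|f|$. By construction, $F$ sends
isomorphisms to transports. It sends a contraction of $z$ to a contraction of
the bud $Fz$.

It also sends each embedding $A\to X$ to an inclusion, by induction on
$\lambda(A)$. This is clear for a point. Otherwise take an atom $z\subseteq A$,
apply induction to the embedding $A/z\to X/z$, and graft the corolla of $z$
back. By (A2) and Lemma~\ref{l:length}(a), $F$ is therefore a functor
$\C\to\M_\Sigma$. It preserves extensions by simple objects.

\begin{lemma}\label{l:atoms}
$F$ induces a bijection from the atoms of $X$ to the atoms of $FX$.
\end{lemma}

\begin{proof}
An atom with top in $L$ is recovered as the vertex of its corolla. An atom with
top in $K$ is determined by its two points. This proves injectivity.

For surjectivity, use induction on $\lambda(X)$. Let $y$ be an atom of $FX$,
and let $\pi\colon X\to Y$ contract an atom $z$. We may assume that $y\ne Fz$.
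By Lemma~\ref{l:iso}(b) applied in $\M_\Sigma$, the map $F\pi$ takes $y$
isomorphically onto an atom of $FY$. By induction this is $Fb$, for an atom $b$
of $Y$. So $|y|$ consists of the nodes lying over $|b|\setminus\{*\}$, together
with one point $\ell$ of $z$ if $*\in b$.

If $*\notin b$, then $\pi^{-1}b$ is an atom with node set $|y|$. If $*\in b$,
the buds $y$ and $Fz$ share $\ell$, so their input types at $\ell$ are adjacent
by Proposition~\ref{p:model}. By Proposition~\ref{p:sig}(b) and (c), the point
$\ell$ of $z$ and the point $*$ of $b$ are then adjacent in $\C$. By
Proposition~\ref{p:sig}(a), the extension $z\to\pi^{-1}b\to b$ has a section
through $\ell$. Its image is an atom with node set $|y|$. In both cases $F$
sends the atom to $y$, since subobjects of $FX$ are determined by their node
sets.
\end{proof}

\subsection{The functor is an equivalence}

\emph{$F$ is bijective on embeddings $X\to X'$.} Use induction on $\lambda(X)$.
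For terminal $X$, the embeddings are the points. Next, $F$ is bijective on
isomorphisms between simple objects, by construction for labels in $L$ and by
Lemma~\ref{l:three} for labels in $K$. Together with Lemma~\ref{l:atoms}, this
proves the claim for simple $X$.

In general, fix an embedding $u\colon a\to X$ with $a$ simple. By
Lemma~\ref{l:ext}(b), an embedding $X\to X'$ amounts to an embedding
$u'\colon a\to X'$ together with an embedding $X/ua\to X'/u'a$ that preserves
base points. The same description holds in $\M_\Sigma$, and $F$ respects it.
The claim follows by induction.

\emph{$F$ is bijective on all morphisms $X\to X'$.} Again use induction on
$\lambda(X)$. On an atom $z$, a morphism $f$ is either constant or an
embedding. So $f$ is constant on $z$ if and only if $Ff$ is constant on $Fz$.
Morphisms constant on $z$ correspond to morphisms $X/z\to X'$, on which $F$ is
bijective by induction. By Lemmas \ref{l:iso}(a) and \ref{l:atoms}, the
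remaining morphisms on both sides are the embeddings, which were treated above.

\emph{$F$ is essentially surjective.} A nonterminal object $M$ of $\M_\Sigma$
is an extension of a shorter object by a corolla. By induction on length, it is
an extension of some $(FB,Fj)$ by some $Fa$. Let $X$ be an extension of $(B,j)$
by $a$. Then $FX\cong M$ by Lemma~\ref{l:ext}(a).

Thus $\C\simeq\M_{\Sigma(\C)}$. Proposition~\ref{p:model} gives the converse
and the uniqueness of the signature.

If $K$ and $\sim$ are empty, there are no rotations. Subobjects are then
subtrees of a single tree, so (A8) holds. Otherwise some object has two
distinct atoms with a common point, and (A8) fails. This proves
Theorem~\ref{A}. \qed

\section{Proof of Theorem \ref{B}}\label{s:rigid}

\begin{lemma}\label{l:rigid}
All automorphisms in $\M_\Sigma$ are identities if and only if $\Sigma$ is
rigid.
\end{lemma}

\begin{proof}
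An AC label or a nontrivial group $G_a$ gives a nontrivial automorphism of a
corolla. Given a loop $p\sim p$, take two frames $\xi,\eta$ of type $p$ with
only leaves attached. Exchanging them is a nontrivial automorphism of the class
of $\xi\eta\ell$.

Now let $\Sigma$ be rigid, and let $g\in\Aut(X)$. We show by induction on
$\lambda(X)$ that $g$ fixes all nodes, which suffices because the groups $G_a$
are trivial. We may assume that $X$ has a bud. Let $O$ be its orbit under
$\langle g\rangle$. Distinct buds have distinct vertices. By
Lemma~\ref{l:iso}(b), we can therefore contract the members of $O$ one after
another. This gives a pruning $d\colon X\to Y$ that sends exactly their
vertices to leaves. It is universal among morphisms constant on each member of
$O$. So $g$ induces an automorphism of $Y$, which is the identity by induction.

Suppose that $Y$ is nonterminal. Then $g$ restricts to an automorphism of each
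fibre of $d$. The fibres are proper subobjects, so these restrictions are
identities by induction. The remaining nodes are fixed because $d$ is injective
on them.

Suppose that $Y$ is terminal. Then $X$ has exactly $k=|O|$ vertices. They all
have the same label, with $n$ ports say, and each is the vertex of a bud in
$O$. For a port $p$, send each bud in $O$ to its leaf at $p$. This map is
$g$-equivariant. It is injective by Proposition~\ref{p:model}, since
$p\not\sim p$. Every leaf is in the image of one of these maps, because it
belongs to the bud of its parent in any representative. So every orbit of
leaves has size $k$. But the number of leaves is $1+k(n-1)$. Hence $k=1$, the
object $X$ is a corolla, and $g=\id$.
\end{proof}

Let a small category $\C$ satisfy (A1)--(A6), (A9), and the clause on
embeddings in (A7). Then it is a substitution category. By (A9), its only
isomorphisms are identities. By Theorem~\ref{A} and Lemma~\ref{l:rigid}, it is
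equivalent to $\M_\Sigma$ for a rigid $\Sigma$. Being skeletal, it is
isomorphic to a skeleton of $\M_\Sigma$.

Conversely, such a skeleton is a substitution category whose only isomorphisms
are identities. So (Det) gives (A9), and (Fin) gives the first clause of (A7).
By Lemma~\ref{l:length}(c), an epimorphism out of $X$ is determined by its set
of fibres. This gives the second clause.

Finally, $1$ is initial if and only if every tree has exactly one leaf, that
is, if and only if every label has one port. Then (C2) is vacuous, and $\sim$
is an arbitrary loopless graph on $L$. Trees are words, and a rotation
exchanges two consecutive letters that are adjacent in the graph. So the
objects of the skeleton are the elements of the trace monoid of the graph,
prunings retain prefixes, and inclusions select suffixes. \qed

\section{Proof of Theorem \ref{C}}\label{s:form}

We recall the definitions of \cite{JN}, in the formulation of
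\cite[\S3.3]{J}. An \emph{orean form} assigns a bounded lattice of
\emph{clusters} to each object, and an adjunction $f_*\dashv f^*$ to each
morphism, functorially. Put $\Ker f=f^*\bot$ and $\Img f=f_*\top$. Kernels are
called \emph{normal} and images \emph{conormal}. The form is \emph{noetherian}
if:
\begin{enumerate}[label=(N\arabic*)]
\item $f^*f_*\mathbf x=\mathbf x\vee\Ker f$ and
$f_*f^*\mathbf y=\mathbf y\wedge\Img f$;
\item each $f$ factors as $me$, where $e$ is universal among morphisms with
kernel at least $\Ker f$, and $m$ is universal among morphisms with image at
most $\Img f$;
\item normal clusters are closed under binary joins, and conormal clusters
under binary meets.
\end{enumerate}
It has \emph{exact join decomposition} if below each cluster $\mathbf x$ there
are a largest normal cluster $n(\mathbf x)$ and a largest conormal cluster
$c(\mathbf x)$, and
\begin{equation}\label{e:ejd}
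\mathbf x=c(\mathbf x)\vee n(\mathbf x),\qquad
f^*n(\mathbf y)=n(f^*\mathbf y),\qquad f_*n(\top)=n(\Img f).
\end{equation}
General existence criteria for noetherian forms are given in \cite{JN,DJN}.
Here Section~\ref{s:calc} allows a direct verification. Our clusters are the
marked quotients of \cite[\S3.1]{J}, described by their fibres.

Interpret the symbol $0$ as the new strict initial object, whose only
partition is empty. A cluster on $X$ is a pair $(A,R)$, where $R$ is a
partition of $X$ and $A\in R\cup\{0\}$. Put $(A,R)\le(B,S)$ if $A\subseteq B$
and each block of $R$ lies in a block of $S$. Let $\alpha A$ be the partition
consisting of $A$ and the points outside it, and let $\alpha0$ be the partition
into points.

The clusters on $X$ form a finite poset with bottom $(0,\alpha0)$ and top
$(X,\alpha X)$. The meet of $(A,R)$ and $(B,S)$ consists of $A\cap B$ and the
nonzero intersections of blocks. So the clusters form a bounded lattice. Define
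\[
f^*(B,S)=\bigl(f^{-1}B,\ \{f^{-1}C:C\in S\}\setminus\{0\}\bigr).
\]
This is monotone and functorial, and $\Ker f=(0,R_f)$, where $R_f$ is the set
of fibres of $f$.

Let $e\colon X\to I$ be an epimorphism of $\C$, or $\id_0$. Since
$e(e^{-1}B)=B$, the map $e^*$ is an order embedding. Its image consists of all
clusters above $\Ker e$. Indeed, if $(A,R)\ge(0,R_e)$, then
Lemma~\ref{l:length}(d) and (c) give $R=R_{re}$ for some $r$, and so
$(A,R)=e^*(eA,R_r)$. Hence $e^*$ has a left adjoint $e_*$, and
\[
e^*e_*\mathbf x=\mathbf x\vee\Ker e,\qquad e_*e^*=\id .
\]

Let $m\colon I\to Y$ be an embedding of $\C$, or a morphism from $0$. Define
$m_*(A,R)$ by adding to $R$ the points of $Y$ outside $I$. The descriptions of
the order and of meets show that $m_*\dashv m^*$, and that
\[
m^*m_*=\id,\qquad m_*m^*\mathbf y=\mathbf y\wedge(I,\alpha I).
\]

Every morphism is a composite $f=me$ of these two kinds. So $f^*$ has the left
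adjoint $m_*e_*$, we have $\Img f=(I,\alpha I)$, and (N1) follows from the two
displays. By Lemma~\ref{l:length}(c), $\Ker g\ge\Ker f$ if and only if $g$
factors through $e$. Also $\Img g\le\Img f$ if and only if $g$ factors through
$m$. These factorizations are unique, which gives (N2).

By Lemma~\ref{l:length}(d), the normal clusters are all the pairs $(0,R)$.
These are the clusters below $(0,\alpha X)$, so they are closed under joins.
The conormal clusters are the pairs $(A,\alpha A)$, and
$(A,\alpha A)\wedge(B,\alpha B)=(A\cap B,\alpha(A\cap B))$. This gives (N3).

Finally, $n(A,R)=(0,R)$ and $c(A,R)=(A,\alpha A)$. The first two equations of
\eqref{e:ejd} follow at once. For the third, $e^*n(\top)=n(\top)$ gives
$e_*n(\top)=n(\top)$. Hence
$f_*n(\top)=m_*n(\top)=(0,\alpha I)=n(\Img f)$. \qed

\begin{thebibliography}{9}
\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de
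commutation et r\'earrangements}, Lecture Notes in Mathematics 85, Springer,
1969.
\bibitem{DJN} K.~Dayaram, Z.~Janelidze and F.~van Niekerk, \emph{Transfer
theory for noetherian forms}, arXiv:2609.33469 (2026).
\bibitem{G} T.~Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math.
Acad. Sci. Hungar. 18 (1967), 25--66.
\bibitem{J} Z.~Janelidze, \emph{Noetherian forms of free non-symmetric
operads}, arXiv:2609.10501 (2026).
\bibitem{JN} Z.~Janelidze and F.~van Niekerk, \emph{Toposes have an optimal
noetherian form}, arXiv:2304.03814.
\bibitem{Li} M.~Livernet, \emph{A rigidity theorem for pre-Lie algebras},
J. Pure Appl. Algebra 207 (2006), 1--18.
\bibitem{Lo} J.-L.~Loday, \emph{Generalized bialgebras and triples of
operads}, Ast\'erisque 320 (2008).
\bibitem{MR} R.~H.~M\"ohring and F.~J.~Radermacher, \emph{Substitution
decomposition for discrete structures and connections with combinatorial
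optimization}, Ann. Discrete Math. 19 (1984), 257--356.
\end{thebibliography}

\end{document}
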